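\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda_{1,p}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Maximal metrics for the $p$-Laplacian]{Maximal metrics for the first eigenvalue of the $p$-Laplacian near $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine maximal metrics for the first eigenvalue $\la$ of the $p$-Laplacian, at fixed volume, for $p$ in an interval of exponents near $2$. On every compact isotropy irreducible manifold of dimension $m>p$, the invariant metric is the unique maximizer in its conformal class. On surfaces we solve the problem among all Riemannian metrics, for $2-\ep<p<2$, in four cases. The maximizers are the round metrics on the sphere and on the projective plane, and the flat equilateral metric on the torus. In genus two the supremum is realized by a singular metric on the Bolza surface.
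\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, with volume element $\nu_g$, and let $p>1$. The first nonzero eigenvalue of $\Delta_pu=-\mathrm{div}(|du|^{p-2}du)$ is given by \cite{Ve}
\begin{equation}\label{var}
\la(g)=\inf_f\frac{\int_M|df|^p\,\nu_g}{V_p(f,\nu_g)},\qquad
V_p(f,\mu)=\min_{c\in\mathbb R}\int_M|f-c|^p\,d\mu ,
\end{equation}
where $f$ runs over the nonconstant Lipschitz functions. The minimizing constant $c$ is the solution of $\int|f-c|^{p-2}(f-c)\,d\mu=0$. We look for the metrics that maximize the scale invariant quantity
$$
\Lambda_p(g)=\la(g)\,Vol(M,g)^{p/m}.
$$

For $p=2$ the answer is known in several classical cases. The round metrics are maximal on the sphere (Hersch \cite{He}) and on the projective plane (Li and Yau \cite{LY}). The flat equilateral metric is maximal on the torus (Nadirashvili \cite{Na}). In genus two the bound of Yang and Yau \cite{YY} is sharp, as conjectured in \cite{JLNNP} and proved by Nayatani and Shoda \cite{NS}. In any dimension, a metric induced by a minimal immersion by first eigenfunctions is maximal in its conformal class (El Soufi and Ilias \cite{EI}).

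For general $p$, Matei \cite{Ma} showed that $\Lambda_p$ is bounded on a conformal class exactly when $p\le m$. Her bound is
\begin{equation}\label{matei}
\Lambda_p(g)\le m^{p/2}(n+1)^{|p/2-1|}\,V^c_n(M,[g])^{p/m},
\end{equation}
where $V_n^c$ is the conformal volume. Colbois and Provenzano \cite{CP} obtained conformal bounds for the higher variational eigenvalues. These estimates do not identify a maximal metric when $p\neq2$. Here we prove sharp bounds:

$\bullet$ if $(M,g_0)$ is isotropy irreducible, $p<m$ and $p$ is close to $2$, then $g_0$ is the unique maximizer of $\Lambda_p$ in its conformal class, up to the obvious invariances (Theorem \ref{homog}). This settles the problem for all metrics on $S^2$ and on $\mathbb RP^2$ at these exponents.

$\bullet$ for $2-\ep<p<2$, the flat equilateral metric is the unique maximizer among all metrics on the torus (Theorem \ref{torus}), and the supremum in genus two is $2^{p/2}\Lambda_p(S^2,can)$ (Theorem \ref{bolza}).

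By \cite{Ma}, on every surface the supremum is infinite as soon as $p>2$. Our results are global in the metric but not in the exponent. The number $\ep$ comes from compactness arguments and is not explicit, and we do not settle the whole range $1<p\le m$.

The obstacle to the classical proofs is the nonlinear constraint in (\ref{var}). For $p=2$, finitely many conditions make all first eigenfunctions of $g_0$ admissible for $g$. For $p\ne2$, there is one condition for every isometric copy $u\circ a$ of an eigenfunction $u$, and a finite dimensional conformal group cannot be expected to meet them all. We use instead the functions $\varphi\,(u\circ a)-c(a)$. Here $c$ is a function on the isometry group, found by Schauder's theorem, and the factor $\varphi$ is built from $c$. We then average over the group, as in the inequalities of Loewner and Pu \cite{Pu}.

\section{The isotropy irreducible case: sharp Li-Yau type bounds}

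We call $(M,g_0)$ \emph{isotropy irreducible} if a closed group $G$ of isometries acts transitively on $M$, with stabilizers acting irreducibly on the tangent spaces.

\begin{theorem}\label{homog}
Let $(M,g_0)$ be a closed isotropy irreducible manifold of dimension $m\ge2$. There is $\ep>0$ such that, if $|p-2|<\ep$ and $p<m$, then
$$
\Lambda_p(g)\le\Lambda_p(g_0)\qquad\mbox{for all } g\in[g_0].
$$
Equality holds only if $g$ is a constant multiple of $g_0$ or, when $(M,g_0)$ is a round sphere, of its pullback by a conformal diffeomorphism.
\end{theorem}

\begin{remark}
The theorem applies to all compact irreducible symmetric spaces, in particular to $S^m$, $\mathbb RP^m$ and $\mathbb CP^d$. It also applies to $S^r\times S^r$ and to flat tori with irreducible point group, such as the square and equilateral tori. For $p=2$ the inequality is due to \cite{He,LY,EI}.
\end{remark}

\begin{remark}\label{rough}
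The proof allows $g=\rho^2g_0$ with any nonzero $\rho\ge0$ in $L^m$, where $\la(g)$ is defined by (\ref{var}).
\end{remark}

\begin{corollary}\label{surf}
There is $\ep>0$ such that the following holds for $2-\ep<p<2$. On $S^2$ and on $\mathbb RP^2$, the metrics of constant curvature are the only maximizers of $\Lambda_p$. On a closed orientable surface of genus $\gamma$, every metric satisfies
$$
\Lambda_p(g)\le\left[\frac{\gamma+3}{2}\right]^{p/2}\Lambda_p(S^2,can),
$$
where $[\ ]$ is the integer part.
\end{corollary}

We fix some notation. Scale $g_0$ so that $\lambda_{1,2}(g_0)=m$, and let $E$ be the corresponding eigenspace. Let $\sigma$ be the normalized volume measure and $da$ the Haar probability measure of $G$. Unless otherwise indicated, norms refer to $g_0$ and $\sigma$.

Let $E'\ne0$ be a $G$-invariant subspace of $E$. An orthonormal basis of $E'$, divided by $\sqrt{\dim E'}$, is an isometric immersion of $M$ into the unit sphere of dimension $\dim E'-1$ (Takahashi \cite{Ta}). If that dimension is $m$, the immersion is a covering of $S^m$, hence an isometry. Therefore
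\begin{equation}\label{dim}
\dim E'\ge m+2\quad\mbox{unless $M$ is a round sphere.}
\end{equation}
We write $\Phi:M\to S^n$ for the immersion given by $E$ itself.

We argue along a sequence $p=p_k\to2$ with $p_k<m$. The symbol $o(1)$ refers to $k\to\infty$, and the constants $C$ do not depend on $k$. We consider metrics
\begin{equation}\label{setting}
g_k=\rho_k^2h_k,\qquad \nu_{h_k}=\nu_{g_0},\qquad h_k\to g_0\mbox{ uniformly},\qquad\int_M\rho_k^m\,d\sigma=1,
\end{equation}
and put $\mu_k=\rho_k^m\sigma$. Theorem \ref{homog} only needs $h_k=g_0$; the general case is for Section 3. For every Lipschitz function $f$,
\begin{equation}\label{test}
\la(g_k)\,V_p(f,\mu_k)\le\int_M|df|_{h_k}^p\,\rho_k^{m-p}\,d\sigma .
\end{equation}
If $M$ is a round sphere we take $h_k=g_0$. In that case we also pull $g_k$ back by a conformal diffeomorphism, using Hersch's lemma \cite{He,LY}, so that
\begin{equation}\label{bal}
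\int_M\Phi\,d\mu_k=0 .
\end{equation}

The proof of Theorem \ref{homog} rests on three lemmas.

\begin{lemma}\label{weak}
If $\liminf\la(g_k)\ge m$, then $\mu_k\to\sigma$ weakly.
\end{lemma}

\noindent{\em Proof of Lemma \ref{weak}}.
For uniformly bounded functions we have $V_p(f,\mu_k)=V_2(f,\mu_k)+o(1)$. Apply (\ref{test}) to the components of a uniformly bounded map $\Psi:M\to\mathbb R^{n+1}$ and add, as in \cite{Ma}. H\"older's inequality gives
\begin{equation}\label{vec}
m\left(\int|\Psi|^2d\mu_k-\Big|\int\Psi\,d\mu_k\Big|^2\right)\le(1+o(1))\,\|d\Psi\|_m^{p}+o(1).
\end{equation}

We first show that $\int\Phi\,d\mu_k\to0$. By (\ref{bal}) we may assume that $M$ is not a round sphere. For $e\in S^n$ and $t\ge0$, let $\gamma_{t,e}$ be the conformal dilation of $S^n$ with conformal factor $(\cosh t+\langle\cdot,e\rangle\sinh t)^{-1}$. Put
$$
z=\langle\Phi,e\rangle,\qquad b=\cosh t+z\sinh t,\qquad v(t,e)=\int b^{-m}d\sigma,
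$$
so that $\|d(\gamma_{t,e}\circ\Phi)\|_m^m=m^{m/2}v(t,e)$. Since $\Delta_2z=mz$, we have $\int zb^{-m}=-\sinh t\int|dz|^2b^{-m-1}$. Hence, as in \cite{EI},
$$
\partial_tv=-m\sinh t\int(1-z^2-|dz|^2)\,b^{-m-1}d\sigma .
$$
The function $1-z^2-|dz|^2$ is the squared length of the component of $e$ normal to $\Phi$ and to $d\Phi(TM)$. If it vanished identically, then $e=z\Phi+d\Phi(\nabla z)$. Differentiating would give $\nabla^2z=-zg_0$, and $M$ would be a round sphere by Obata's theorem \cite{Ob}. So $v$ is strictly decreasing in $t$, with $v(0,e)=1$.

By Hersch's lemma there are $t_k,e_k$ such that $\Psi=\gamma_{t_k,e_k}\circ\Phi$ has mean zero for $\mu_k$. Then (\ref{vec}) forces $v(t_k,e_k)\to1$. Thus $t_k\to0$, and $\int\Phi\,d\mu_k\to0$.

Now let $\mu$ be a weak limit of a subsequence of $(\mu_k)$. Take $\Psi=(1+tf)\Phi$ in (\ref{vec}), with $f$ smooth and $t\in\mathbb R$. Then $|d\Psi|^2=m(1+tf)^2+t^2|df|^2$, and in the limit
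$$
1+2t\int f\,d\mu\le1+2t\int f\,d\sigma+O(t^2).
$$
Hence $\mu=\sigma$. \hfill$\Box$

\begin{lemma}\label{eigen}
Let $u_k$ be an eigenfunction for $\lambda_k=\la(g_0)$ with $\|u_k\|_p=1$, and let $w_k=|u_k|^{p-2}u_k$. Then $\lambda_k\to m$ and, along a subsequence, there is $u\in E$ with $\|u\|_2=1$ such that:

(i) $u_k\to u$ in $C^1$;

(ii) $w_k\to u$ in $W^{1,2}$;

(iii) for the indices with $p_k<2$, we have $u_k=0$ almost everywhere on $\{du_k=0\}$, and $\int_{\{du_k\ne0\}}u_k^2|du_k|^{p-2}d\sigma\le1+o(1)$.
\end{lemma}

\noindent{\em Proof of Lemma \ref{eigen}}.
Testing with an element of $E$ gives $\limsup\lambda_k\le m$. Moser's iteration bounds $u_k$ in $L^\infty$. The estimates of DiBenedetto and Tolksdorf \cite{Di,To}, whose constants are uniform for $p$ near $2$, then bound $u_k$ in some $C^{1,\alpha}$. Any $C^1$ limit is a Laplace eigenfunction with mean zero and $L^2$ norm one, so its eigenvalue is at least $m$. This proves $\lambda_k\to m$ and (i).

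Since $w_k\to u$ uniformly, (ii) follows once we know that $\limsup\|dw_k\|_2^2\le m$. This is clear for $p\ge2$. For $p<2$, test the equation with $(u_k^2+\delta)^{p-2}u_k$ and let $\delta\to0$. By Fatou's lemma,
$$
(2p-3)\int|u_k|^{2p-4}|du_k|^p\le\lambda_k\int|u_k|^{3p-4}=m+o(1).
$$
It remains to use $|du_k|^2\le C^{2-p}|du_k|^p$.

For (iii) we follow an idea of Damascelli and Sciunzi \cite{DS}. Assume $3/2\le p<2$, drop the index $k$, and put $Z=|du|^{(p-2)/2}du$. Let $\theta_t$ be the flow of a Killing field $X$. Subtract the equations of $u$ and of $u_t=u\circ\theta_t$, and test with the truncation of $(u_t-u)/t$ at the levels $\pm\delta$. We use the standard inequality
$$
\langle|A|^{p-2}A-|B|^{p-2}B,\,A-B\rangle\ge C^{-1}\big||A|^{(p-2)/2}A-|B|^{(p-2)/2}B\big|^2
$$
and (ii). This gives
$$
\int_{\{|u_t-u|<\delta|t|\}}\frac{|\theta_t^*Z-Z|^2}{t^2}\le C\delta\,\frac{\|w\circ\theta_t-w\|_1}{|t|}\le C\delta .
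$$
Finitely many Killing fields span every tangent space. Letting $t\to0$ with $\delta$ large, we obtain $Z\in W^{1,2}$. Letting $t\to0$ with $\delta$ small, we obtain
$$
\int_{\{|du|\le3\delta\}}|\nabla Z|^2\le C\delta\qquad(0<\delta\le1).
$$
Let $\chi\ge0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Test the equation with $u\,\chi(\delta^{-p/2}|Z|)$, which is supported in $\{|du|\le3\delta\}$. We find
$$
\lambda\int_{\{|du|\le\delta\}}|u|^p\le C\delta^p+C\delta^{p-1}\delta^{-p/2}\delta^{1/2}\le C\delta^{1/4}.
$$
So $u=0$ almost everywhere on $\{du=0\}$, and a dyadic summation gives $\int u^2|du|^{-1/8}\le C$. By H\"older's inequality,
$$
\int u^2|du|^{p-2}\le C^{8(2-p)}\Big(\int u^2\Big)^{1-8(2-p)}=1+o(1).\eqno\Box
$$

The next lemma is the main step. Put $\eta=\frac1{6(m+2)}$. Let $H\subset G$ be a closed transitive subgroup whose stabilizers fix no nonzero covector. Let $\beta_k$ be continuous right $H$-invariant functions on $G$, with $\int\beta_k\,da=1$ and $|\beta_k-1|\le\eta$. The basic example is $H=G$, $\beta_k=1$.

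\begin{lemma}\label{main}
Let $u_k$ be as in Lemma \ref{eigen} and $g_k$ as in (\ref{setting}). Suppose that $h_k$ is $H$-invariant and that $\mu_k\to\sigma$ weakly. If $M$ is a round sphere, suppose also (\ref{bal}). Put
$$
e_k=\int_G|d(u_k\circ a)(x)|_{h_k}^p\,\beta_k(a)\,da,
$$
which does not depend on $x\in M$. Then, for large $k$, we have $\la(g_k)\le e_k$, with equality only if $\rho_k=1$.
\end{lemma}

\noindent{\em Proof of Lemma \ref{main}}.
Write $\tau=\beta_k\,da$. Since $\tau$ is right $H$-invariant and $H$ is transitive, for every $x$ the map $a\mapsto ax$ pushes $\tau$ forward to $\sigma$. In particular $e_k\to m$.

Let $\mathcal C=\{c\in C(G):\|c\|_\infty\le r\}$. The number $r>0$ will be taken small, and then $k$ large. For $c\in\mathcal C$ put $s=\|c\|_{L^2(\tau)}\le r$. All the estimates below are uniform in $c$, and their constants do not depend on $r$.

\smallskip
\noindent$\bullet$ {\em Step 1: the factor $\varphi$.}
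For $f\in W^{1,2}(M)$ define
$$
T_f(x)=\int_Gf(ax)\,c(a)\,d\tau(a).
$$
By the Cauchy-Schwarz inequality, $T_f$ is Lipschitz, with $|T_f|\le s\|f\|_2$ and $|dT_f|\le s\|df\|_2$. Write $T_{w_k}=y+\ell$, where $\ell=T_u$ if $M$ is a round sphere and $\ell=0$ otherwise. We claim that
\begin{equation}\label{y}
\int y\,d\sigma=0,\qquad\int\ell\,d\mu_k=0,\qquad |y\ell|\le o(1)s^2,
\end{equation}
\begin{equation}\label{Q}
Q(y):=\int\Big(my^2+\frac1m|dy|^2\Big)d\sigma\le(1-5\eta+o(1))s^2.
\end{equation}
The first identity holds because $w_k$ and $u$ have mean zero. On the sphere, $\ell\in E$ and $y=T_{w_k-u}$, so the rest follows from (\ref{bal}) and Lemma \ref{eigen}(ii).

Otherwise only (\ref{Q}) needs proof, and by Lemma \ref{eigen}(ii) we may replace $y$ by $T_u\in E$. The symmetric operator $\int_G(u\circ a)\otimes(u\circ a)\,da$ on $E$ is nonnegative, has trace one and commutes with $G$. By (\ref{dim}), its eigenvalues are at most $1/(m+2)$. Hence
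$$
Q(T_u)=(m+1)\|T_u\|_2^2\le\frac{m+1}{m+2}\int_G\beta_k^2c^2\,da\le(1-6\eta)(1+\eta)s^2,
$$
which gives (\ref{Q}).

The zero set of $u$ has measure zero. So we can fix a smooth function $\zeta$, compactly supported in $\{u\ne0\}$, with $0\le\zeta\le1-\eta$ and $\int\zeta\,d\sigma\ge1-2\eta$. Put
$$
q(x)=\int_G\zeta(ax)\,c(a)^2\,d\tau(a).
$$
Then $0\le q\le s^2$, $|dq|\le Cs^2$ and $\int q\,d\sigma\ge(1-2\eta)s^2$. We define
$$
\varphi=1+F,\qquad F=y+\frac{y^2}2-\frac q2+\eta s^2,\qquad f_a=\varphi\,(u_k\circ a).
$$
Note that $|F|+|dF|\le Cs$ and $|F-y|+|dF-dy|\le Cs^2$.

\smallskip
\noindent$\bullet$ {\em Step 2: the denominator.}
If $ax\in\mathrm{supp}\,\zeta$, the segment from $f_a(x)$ to $f_a(x)-c(a)$ lies in a fixed compact subset of $\mathbb R\setminus\{0\}$. On that set the second derivative of $|t|^p$ is $2+o(1)$. Using convexity at the other points, we get everywhere
$$
|f_a(x)-c(a)|^p\ge\varphi(x)^p|u_k(ax)|^p-p\,\varphi(x)^{p-1}w_k(ax)\,c(a)+\zeta(ax)\,c(a)^2 .
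$$
Integrate in $a$ and expand in $F$:
\begin{align*}
\int_G|f_a-c(a)|^p\,d\tau&\ge\varphi^p-p\,\varphi^{p-1}(y+\ell)+q\\
&=1-p\ell+p\eta s^2+\Big(1-\frac p2\Big)(q+py^2)-p(p-1)y\ell+O(s^3).
\end{align*}
By (\ref{y}), for $r$ small and $k$ large,
\begin{equation}\label{den}
\int_G\int_M|f_a-c(a)|^p\,d\mu_k\,d\tau\ge1+\eta s^2.
\end{equation}

\smallskip
\noindent$\bullet$ {\em Step 3: the numerator.}
Write $df_a=A+B$, with $A=\varphi\,d(u_k\circ a)$ and $B=(u_k\circ a)\,dF$. In the next two displays the norms are those of $h_k$. For $p<2$ and $A\neq0$, the concavity of $t^{p/2}$ gives
$$
|A+B|^p\le|A|^p+p|A|^{p-2}\langle A,B\rangle+\tfrac p2|A|^{p-2}|B|^2 .
$$
By Lemma \ref{eigen}(iii), $B=0$ for almost every $a$ such that $A=0$. For $p\ge2$, Taylor's formula gives
$$
|A+B|^p\le|A|^p+p|A|^{p-2}\langle A,B\rangle+\tfrac{p(p-1)}2C^{p-2}|B|^2 .
$$
The middle term has zero integral in $a$. Indeed, it is the pairing of $dF(x)$ with a covector fixed by the stabilizer of $x$ in $H$. So in both cases Lemma \ref{eigen} yields
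$$
\mathcal E:=\int_G|df_a|_{h_k}^p\,d\tau\le e_k\varphi^p+(1+o(1))|dF|^2 .
$$
Since $e_k\to m$ and $p\to2$, it follows that
$$
\Big(\frac{\mathcal E}{e_k}\Big)^{m/p}\le1+mF+\frac{m(m-1)}2F^2+\frac12|dF|^2+o(1)s^2+Cs^3 .
$$
Integrate over $M$ and use (\ref{y}) and (\ref{Q}):
\begin{align*}
\int\Big(\frac{\mathcal E}{e_k}\Big)^{m/p}d\sigma&\le1+\frac m2\Big(Q(y)-\int q\,d\sigma+2\eta s^2\Big)+o(1)s^2+Cs^3\\
&\le1-\Big(\frac{m\eta}2-o(1)-Cr\Big)s^2 .
\end{align*}
This is at most $1$ for $r$ small and $k$ large. By H\"older's inequality,
\begin{equation}\label{num}
\int_G\int_M|df_a|_{h_k}^p\,\rho_k^{m-p}\,d\sigma\,d\tau\le e_k .
\end{equation}

\smallskip
\noindent$\bullet$ {\em Step 4: the choice of $c$.}
Let $\hat c(a)$ be the constant that realizes $V_p(f_a,\mu_k)$. The minimizing constant is monotone in the function and commutes with the addition of constants. It is therefore $1$-Lipschitz for the uniform norm. So $c\mapsto\hat c$ is continuous on $\mathcal C$, and its image is equicontinuous.

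The functions $f_a$ are uniformly bounded and uniformly Lipschitz. Since $p\to2$ and $\mu_k\to\sigma$,
$$
\hat c(a)=\int f_a\,d\mu_k+o(1)=\int F\,(u\circ a)\,d\sigma+o(1).
$$
By (\ref{Q}) we have $\|y\|_2\le r/\sqrt2$ for large $k$. Thus
$$
|\hat c(a)|\le r/\sqrt2+Cr^2+o(1)\le r
$$
for $r$ small and $k$ large. By Schauder's theorem there is $c\in\mathcal C$ with $\hat c=c$.

For this $c$, integrate (\ref{test}) for $f=f_a$ with respect to $\tau$. Then (\ref{den}) and (\ref{num}) give
$$
(1+\eta s^2)\,\la(g_k)\le e_k .
$$
If $\la(g_k)=e_k$, then $s=0$ and $\varphi=1$. The same argument then gives $\la(g_k)\le e_k\int\rho_k^{m-p}d\sigma$. As $p<m$ and $\int\rho_k^md\sigma=1$, this forces $\rho_k=1$. \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{homog}}.
If the theorem fails, there are $p_k\to2$ with $p_k<m$, and metrics $g_k=\rho_k^2g_0$ as in (\ref{setting}), such that $\la(g_k)\ge\lambda_k$ and $\rho_k\ne1$. On the sphere we may also assume (\ref{bal}). Lemmas \ref{eigen} and \ref{weak} give $\mu_k\to\sigma$. Apply Lemma \ref{main} along a subsequence, with $H=G$ and $\beta_k=1$. Then $e_k=\lambda_k$, so $\rho_k=1$ for large $k$, a contradiction. \hfill$\Box$

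\medskip
\noindent{\em Proof of Corollary \ref{surf}}.
Each of $S^2$ and $\mathbb RP^2$ has one conformal class up to diffeomorphism, which gives the first statement.

For the second we argue as in \cite{YY}. There is a holomorphic map $\pi:(M,[g])\to S^2$ of degree $d$, with $1\le d\le[(\gamma+3)/2]$. Away from the ramification points write $g=\rho^2\pi^*can$, and put $R(\xi)^2=\sum_{\pi(x)=\xi}\rho(x)^2$. Then $\pi$ pushes $\nu_g$ forward to $R^2\nu_{can}$, and
$$
\sum_{\pi(x)=\xi}\rho(x)^{2-p}\le d^{p/2}R(\xi)^{2-p}.
$$
Testing with functions pulled back from $S^2$ gives $\Lambda_p(g)\le d^{p/2}\Lambda_p(R^2can)$. Theorem \ref{homog} and Remark \ref{rough} complete the proof. \hfill$\Box$

\section{The case $m=2$: the torus and genus two}

On these surfaces the conformal class also varies. We begin with the torus.

\begin{theorem}\label{torus}
There is $\ep>0$ such that, for $2-\ep<p<2$, the flat equilateral metric is the unique maximizer of $\Lambda_p$ among all metrics on the torus, up to diffeomorphisms and dilations.
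\end{theorem}

\begin{remark}
Testing the equilateral metric with functions of one variable shows that, for these $p$, every metric on the torus satisfies
$$
\Lambda_p(g)\le(p-1)\Big(\frac{4\pi}{p\sin(\pi/p)}\Big)^p\Big(\frac2{\sqrt3}\Big)^{p/2}.
$$
At $p=2$ the right side is Nadirashvili's constant $8\pi^2/\sqrt3$. We do not prove that these test functions are optimal for $p<2$.
\end{remark}

Let $g_0$ be the equilateral metric with $\lambda_{1,2}(g_0)=2$. Its first eigenfunctions are
$$
u=\sum_{j=1}^3\alpha_j\cos\theta_j,\qquad\theta_j=\langle\xi_j,x\rangle+\omega_j,\qquad\alpha_j\ge0,
$$
where $|\xi_j|^2=2$ and $\xi_1+\xi_2+\xi_3=0$. To gain at first order when the conformal class moves, we need to know that the eigenfunctions of $\Delta_p$ have a preferred direction.

\begin{lemma}\label{aniso}
If $p_k\to2$ with $p_k<2$, then the limit $u$ in Lemma \ref{eigen} is such that the matrix $\int du\otimes du\,d\sigma$ is not a multiple of the identity.
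\end{lemma}

\noindent{\em Proof of Lemma \ref{aniso}}.
Subtract from $u_k$ its mean and normalize in $L^2$ to get $v_k$. Put $X_k=|dv_k|^2/2$ and $Y_k=v_k^2$, so that $\int X_k\ge1=\int Y_k$. Testing with $\cos\theta_1$ gives $\lambda_k\le2^{p/2}$. Hence
$$
\int X_k^{p/2}=2^{-p/2}\lambda_kV_p(v_k,\sigma)\le\int Y_k^{p/2}.
$$
With $\delta=1-p/2$, we have $t^{p/2}=t-\delta\,t\log t+O(\delta^2)$ uniformly on bounded intervals. Dividing by $\delta$ and passing to the limit, we get
\begin{equation}\label{ent}
\int X\log X\ge\int Y\log Y,\qquad X=|du|^2/2,\quad Y=u^2 .
\end{equation}

Suppose that $\int du\otimes du=\frac12\sum\alpha_j^2\,\xi_j\otimes\xi_j$ is a multiple of the identity. Then $\alpha_j^2=2/3$ for all $j$, and
$$
X=\frac23\Big(\sum_j\sin^2\theta_j-\sum_{i<j}\sin\theta_i\sin\theta_j\Big),\qquad Y=\frac23\Big(\sum_j\cos\theta_j\Big)^2 .
$$
Any two of the angles are independent and uniformly distributed, and their total $\omega=\theta_1+\theta_2+\theta_3$ is constant. Expanding the powers gives
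$$
\int X=\int Y=1,\quad\int X^2=\frac32,\quad\int Y^2=\frac52,\quad\int Y^3=\frac{155+15\cos2\omega}{18}\le\frac{85}9 .
$$
By Jensen's inequality, $\int X\log X\le\log(3/2)<0.41$.

The function $t\log t$ has positive fourth derivative. So it lies above its cubic Hermite interpolant at the double nodes $1/2$ and $4$:
$$
t\log t\ge b_0+b_1(t-\tfrac12)+b_2(t-\tfrac12)^2-b_3(t-\tfrac12)^2(t-4).
$$
Here $b_0>-0.347$, $b_1>0.306$, $b_2>0.393$ and $0<b_3<0.056$. Therefore
$$
\int Y\log Y\ge b_0+\tfrac12b_1+\tfrac74b_2-b_3\big(\tfrac{85}9-\tfrac{37}4\big)>0.48,
$$
which contradicts (\ref{ent}). \hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{torus}}.
Suppose not. Then there are $p_k\to2$ with $p_k<2$, and metrics $g_k$ of the same area as $g_0$ but not isometric to it, such that $\la(g_k)\ge\lambda_k$.

For every metric we have
\begin{equation}\label{mono}
\la\le(2/p)^p\,\lambda_{1,2}^{p/2}\qquad(1<p<2).
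\end{equation}
This is the usual power trick, cf.\ \cite{Li}. Let $v_\pm$ be the positive and negative parts of a first Laplace eigenfunction. By H\"older's inequality, both functions $v_\pm^{2/p}$ have $p$-Rayleigh quotient at most the right side of (\ref{mono}). A suitable linear combination of them has minimizing constant $0$, which proves (\ref{mono}).

It follows that $(g_k)$ is a maximizing sequence for $\Lambda_2$. By \cite{Na}, the equilateral metric is the only maximizer of $\Lambda_2$ on the torus. By the global stability theorem of \cite{KNPS}, the conformal classes of a maximizing sequence subconverge, modulo diffeomorphisms, to the class of a maximizer. So we may write $g_k=\rho_k^2h_k$ as in (\ref{setting}), with $h_k$ translation invariant. On covectors, $|\xi|_{h_k}=|e^{S_k}\xi|$, where $S_k$ is a traceless symmetric matrix and $S_k\to0$. By Theorem \ref{homog}, $S_k\ne0$ for large $k$. By Lemma \ref{weak}, $\mu_k\to\sigma$.

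Let $G$ be generated by the translations and the rotation of angle $\pi/3$. Let $H$ be generated by the translations and $-\mathrm{Id}$. The three cosets of $H$ contain the rotations $R_j$ of angles $2\pi j/3$. Let $P_k$ be the traceless part of $\int|du_k|^{p-2}du_k\otimes du_k\,d\sigma$. By Lemma \ref{aniso}, $|P_k|$ is bounded away from zero along a subsequence.

Rotations act on traceless symmetric $2\times2$ matrices through the double angle. So the three numbers
$$
t_j=\frac{\langle S_k,R_j^{T}P_kR_j\rangle}{|S_k|\,|P_k|}\in[-1,1]
$$
have mean $0$ and mean square $1/2$. Let $\beta_k=1-\eta t_j$ on the coset of $R_j$. Since
$$
|e^S\xi|^p=|\xi|^p+p|\xi|^{p-2}\langle S\xi,\xi\rangle+O(|S|^2|\xi|^p),
$$
the number $e_k$ of Lemma \ref{main} satisfies
$$
e_k=\lambda_k-\frac{p\eta}2|S_k|\,|P_k|+O(|S_k|^2)<\lambda_k
$$
for large $k$. That lemma gives $\la(g_k)\le e_k<\lambda_k$, a contradiction. \hfill$\Box$

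\medskip
We turn to genus two. Let $B$ be the Bolza surface $w^2=z(z^4+1)$, and let $\pi:B\to S^2$ be the double cover $(z,w)\mapsto z$. The metric $\pi^*can$ has area $8\pi$ and six conical points. Nayatani and Shoda \cite{NS} proved that its first nonzero Laplace eigenvalue is $2$, with multiplicity $3$. So the eigenspace is spanned by the coordinates $\pi_1,\pi_2,\pi_3$ of $\pi$.

\begin{theorem}\label{bolza}
There is $\ep>0$ such that, for $2-\ep<p<2$, the supremum of $\Lambda_p$ over all smooth metrics on the closed orientable surface of genus two is
$$
\Lambda_p(B,\pi^*can)=2^{p/2}\Lambda_p(S^2,can).
$$
\end{theorem}

\noindent{\em Proof of Theorem \ref{bolza}}.
Corollary \ref{surf} bounds the supremum by $2^{p/2}\Lambda_p(S^2,can)$. Put $\lambda=\la(S^2,can)$. Pulling back functions gives $\la(B,\pi^*can)\le\lambda$. We prove the reverse inequality and then smooth the metric. Unless otherwise indicated, norms and integrals now refer to $\pi^*can$ and its normalized area.

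Write $\pi^*can=\rho^2g_B$ with $g_B$ smooth. Near a conical point, $\rho$ is comparable to the $g_B$-distance to that point. By H\"older's inequality, for $7/4\le p\le2$,
\begin{equation}\label{sob}
\|df\|_{L^{3/2}(g_B)}\le C\|df\|_p .
\end{equation}

Let $u_p$ be a first eigenfunction on $S^2$ with $L^p$ norm one for the normalized area. By Lemma \ref{eigen}, as $p\to2$ it approaches in $C^1$ the set of linear functions of $L^2$ norm one. These have no critical point on their zero set. Hence $|u_p|^{p-2}\to1$ in $L^2$. Moreover, for $p$ near $2$, the projection of $u_p$ on the linear functions is not zero.

Let $U=u_p\circ a\circ\pi$, where $a$ is any rotation. We claim that, for $p$ near $2$,
\begin{equation}\label{gap}
\lambda^{2/p}\int|U|^{p-2}f^2\le(p-1)\|df\|_p^2\qquad\mbox{whenever } f\perp1,\pi_1,\pi_2,\pi_3 .
\end{equation}
Otherwise there are counterexamples $f_k$ with $p_k\to2$ and $\|df_k\|_{p_k}=1$. By (\ref{sob}) and Rellich's theorem, a subsequence converges in $L^4$ to some $f\perp1,\pi_1,\pi_2,\pi_3$. By lower semicontinuity $\|df\|_2\le1$, while $2\int f^2\ge1$. This contradicts the result of \cite{NS} quoted above.

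Now let $v$ be a Lipschitz function on $B$ whose projection on the span of the $\pi_i$ is not zero. Such functions are dense. After scaling $v$, adding a constant and choosing $a$, we have $v=U+f$ with $f\perp1,\pi_1,\pi_2,\pi_3$. Put $b=\int|U|^{p-2}Uf$. Since $\|U\|_p=1$ and $p<2$, H\"older's inequality gives
$$
\|v\|_p^2\le\int|U|^{p-2}v^2=1+2b+\int|U|^{p-2}f^2 .
$$
The $2$-uniform convexity of $L^p$ for $1<p\le2$ \cite{BCL} states that
$$
\|A+A'\|_p^2\ge\|A\|_p^2+2\|A\|_p^{2-p}\int|A|^{p-2}\langle A,A'\rangle+(p-1)\|A'\|_p^2 .
$$
It also holds for vector valued functions, because Euclidean space embeds isometrically in $L^p$. Apply it to $A=dU$ and $A'=df$. As $U$ is a weak solution of $\Delta_pU=\lambda|U|^{p-2}U$ on $B$, we get
$$
\|dv\|_p^2\ge\lambda^{2/p}(1+2b)+(p-1)\|df\|_p^2 .
$$
With (\ref{gap}) this yields $\|dv\|_p^p\ge\lambda\|v\|_p^p$. Since $\|v\|_p^p$ bounds the normalized denominator in (\ref{var}), we conclude that $\la(B,\pi^*can)=\lambda$.

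Finally consider the smooth metrics $g_t=(\rho^2+t)g_B$ for $t>0$. As $p<2$, the numerator in (\ref{var}) is at least as large for $g_t$ as for $\pi^*can$. By (\ref{sob}) and the Sobolev-Poincar\'e inequality, the denominator increases by at most $Ct\|dv\|_p^p$. Hence $\liminf_{t\to0}\la(g_t)\ge\lambda$, while the areas tend to $8\pi$. \hfill$\Box$

\end{document}
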